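# The Barratt–Priddy–Quillen Theorem in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in Homotopy Type Theory that the group completion of the type of finite sets is the zeroth type of the sphere spectrum. More generally, the untruncated type of finite multisets in $A$ group-completes to $\Omega^\infty\Sigma^\infty A_+$ whenever the components of $A$ can be finitely listed. There is no restriction on the homotopy level of $A$. This is the group-completed form of the conjecture that finite multisets are the free symmetric monoidal $\infty$-groupoid. We obtain an equivalence of types without Whitehead's principle, choice or excluded middle. The proof replaces simplicial and operadic machinery by a family of infinite multisets with finitely many ends, whose monodromy inverts the suspension map. As an application, we derive the Kahn–Priddy splitting for the double-cover transfer.

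## 1 Introduction

Homotopy Type Theory (HoTT) [22] treats types as $\infty$-groupoids. Algebraic structure on them generally needs infinitely many coherence laws, and no general method of writing these down in the theory is known [6]. Grouplike structures are an exception, because they can be presented by deloopings. In particular, a grouplike symmetric monoidal $\infty$-groupoid is presented by a connective spectrum [8]. In this paper we show that the free such structure is the group completion of the type of finite multisets.

### 1.1 Finite multisets and stable homotopy

Choudhury and Fiore [9] construct free commutative monoids on sets. They close by considering the untruncated construction
$$M(A) :\equiv (S:\mathcal U_{\mathrm{Fin}})\times(S\to A),$$
where $\mathcal U_{\mathrm{Fin}}$ is the type of finite sets. They record the belief that $M(A)$ is the free symmetric monoidal $\infty$-groupoid on $A$, and that no internal proof is known.

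After group completion, this belief becomes a statement that can be expressed in HoTT. It is the Barratt–Priddy–Quillen theorem [2, 19], whose type-theoretic development is listed as future work by Buchholtz, de Jong and Rijke [7, §8].

Call a multiset $o:M(A)$ *full* if every point of $A$ is merely equal to one of its labels. For example, any singleton in a connected type is full. Let $N(A,o)$ be the sequential colimit of copies of $M(A)$ along the map that adjoins $o$. Write $A_+$ for $A$ with a disjoint base point, and $QX$ for $\Omega^\infty\Sigma^\infty X$.

**Main Theorem.** *For every type $A$ and full $o:M(A)$, summation defines an acyclic map $N(A,o)\to Q(A_+)$, which induces an equivalence from the plus construction*
$$N(A,o)^+\simeq Q(A_+).$$
*In particular, $B\mathfrak S_\infty^+\simeq Q_0S^0$.*

We do not define general symmetric monoidal $\infty$-groupoids, and we do not prove the conjectured universal property for targets that are not grouplike.

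### 1.2 Contributions

- In Section 2 we introduce $M$-groups: types with unordered finite sums and inverses, subject to one level of laws. We show that a map from $N(A,o)$ to an $M$-group is determined by its restrictions to the stages. This limits the coherence needed in the rest of the paper.
- In Section 3 we define multisets with ends. We use them to prove that $K(A)\simeq N(A,o)^+$ is the free $M$-group on $A$.
- In Section 4 we construct a family over $K(A\times S^1)$ with fibre $K(A)$. Its monodromy and a rotation argument give deloopings of $K(A)$.
- In Section 5 we identify the resulting spectrum with $\Sigma^\infty A_+$ and deduce the Kahn–Priddy splitting.

Proofs are given in the supplementary appendices.

### 1.3 Type theory

We use the type theory of the HoTT book [22], with univalence and higher inductive types, and suppress universe levels. We write $(x:A)\times B(x)$ for dependent sums and $*$ for the base point of $S^1$.

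An equation with free variables denotes a homotopy in those variables. This includes variables ranging over finite sets, so such equations are equivariant. We choose witnesses of mere existence only when proving propositions.

For multisets, $\sqcup$ is disjoint union, $n\cdot m$ is the $n$-fold union, and $hm$ is relabelling along a map $h$. The stages of a sequential colimit are written $\mathrm{in}_n$. Sequential colimits commute with dependent sums and identity types [21]. Hence they commute with fibres, finite products and loop types, and they preserve embeddings.

## 2 Plus constructions and unordered sums

### 2.1 The plus construction

Let $W$ be the higher inductive type with one point, two loops $a,b$, and 2-cells $a^5=b^3$ and $b^3=(ab)^2$. It is *acyclic*, meaning that its suspension is contractible [7, §7]. A type $F$ is acyclic if and only if the constants map $Y\to(F\to Y)$ is an embedding for all $Y$. Equivalently, the constants map is an equivalence whenever $Y$ is an identity type. A map is acyclic if its fibres are, and these maps are exactly the epimorphisms [7, §2].

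**Definition 2.1** (Plus construction). A type $Y$ is *null* if $Y\to(W\to Y)$ is an equivalence. We write $X\to X^+$ for the nullification. A map is a *$+$-equivalence* if it becomes an equivalence on applying $(-)^+$.

Nullification is a modality [17]. Thus it preserves finite products, the fibres of the unit have contractible nullification, and sections of a family of null types extend uniquely along the unit. Null types are closed under dependent functions. The unit is surjective, since propositions are null.

**Lemma 2.2.**

1. A type whose fundamental groups are all abelian is null.
2. The unit $X\to X^+$ is acyclic.
3. A map from $B\mathfrak S_5$ to a null type sends every 3-cycle to the constant loop.
4. If $f:X\to Y$ has abelian image on $\pi_1$ at every base point, then $f$ extends along $X\to X^+$.

### 2.2 $M$-groups

**Definition 2.3** ($M$-group). An *$M$-algebra* is a type $Y$ with an element $\bigoplus_{i:S}y_i$ for every finite set $S$ and family $y:S\to Y$, together with identifications
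$$\bigoplus_{\mathbf 1}y=y,\qquad \bigoplus_{i:I}\bigoplus_{j:S_i}y_{ij}=\bigoplus_{(i,j)}y_{ij}.$$
We write $0$ and $+$ for the nullary and binary sums. An *$M$-group* is an $M$-algebra whose translations are equivalences. A *homomorphism* is a map $f$ with identifications $f(\bigoplus y_i)=\bigoplus f(y_i)$. No higher laws are imposed.

An $M$-group $Y$ is an abelian group up to homotopy, so it is null. The operations $\bigoplus_S$ are additive, so homomorphisms can be added and subtracted. Each type $Z\to Y$ is an $M$-group pointwise. Homotopic pointed maps into a grouplike H-type are pointed homotopic: one corrects the homotopy by translates of a loop.

**Lemma 2.4** (Split kernels). Let $q:Y\to Z$ be an additive map of grouplike H-types with a section $s$. For each $z_0$, the map
$$\mathrm{fib}_q(z_0)\times Z\to Y,\qquad (y,z)\mapsto y+s(z)$$
is an equivalence.

If $q$ and $s$ are homomorphisms of $M$-groups, then the kernel $C:\equiv\mathrm{fib}_q(0)$ is an $M$-group. Its inclusion $i$ is a homomorphism, and there is a homomorphism $p:Y\to C$ with $pi=1$ and $ip=1-sq$. Up to homotopy, homomorphisms out of $C$ correspond to homomorphisms out of $Y$ that vanish on $s$.

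**Example 2.5.** The loop type $\Omega Y$ of an $M$-group is the split kernel of evaluation $(S^1\to Y)\to Y$. Its sums are obtained by looping those of $Y$, and the loop of a homomorphism is a homomorphism. Both claims can be checked after the split inclusion into $S^1\to Y$.

Two maps out of a sequential colimit can agree on every stage without being homotopic. Unordered sums exclude this for $N(A,o)$.

**Lemma 2.6** (Comparison on stages). Let $o:M(A)$ be any multiset and $Y$ an $M$-group. Given $f,g:N(A,o)^+\to Y$ and homotopies $f\circ\mathrm{in}_n= g\circ\mathrm{in}_n$ for all $n$, we can construct a homotopy $f=g$.

## 3 The group completion

### 3.1 Multisets with ends

For a type $X$, let $\mathsf{End}(X)$ be the higher inductive type with a point $[u]$ and a path $\mathrm{edge}(u):[u]=[u\circ\mathrm{succ}]$ for each $u:\mathbb N\to X$. This is functorial in $X$, and $\mathsf{End}(\mathbf 1)\simeq S^1$. Constant sequences give a map
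$$c:A\times S^1\to\mathsf{End}(A),$$
which sends the loop at $a$ to the edge at the constant sequence $a$.

**Definition 3.1** (Multisets with ends). Let $x=(x_i)_{i:S}$ be a multiset in $A\times S^1$. An element of $T(x)$ consists of:

1. a set $X$ with a labelling $f:X\to A$; and
2. for each $i:S$, an element $e_i:\mathsf{End}(X)$ and an identification $\mathsf{End}(f)(e_i)=c(x_i)$.

We require that $(X,e)$ is merely isomorphic to $F+S\times\mathbb N$, with $F$ finite and $e_i=[n\mapsto(i,n)]$.

Thus $X$ is a finite set together with finitely many rays, and the labelling is eventually constant along each ray. We have $T(\emptyset)\simeq M(A)$.

Disjoint union gives maps $\prod_i T(x^i)\to T(\bigsqcup_i x^i)$ for finite families of multisets $x^i$. A map $h:A\to B$ gives relabelling maps $T(x)\to T((h\times1)x)$, which commute with unions. Reordering or rebracketing a union gives a label-preserving bijection, hence an identification lying over the corresponding rearrangement of ends. We leave these rearrangements implicit. Each summand always keeps its own ends.

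For $m:M(A)$ and $t:S^1$, let $m\otimes t$ be the relabelling of $m$ along $a\mapsto(a,t)$, and put $\bar m:\equiv m\otimes *$. If $m=(S,a)$, the set $S\times\mathbb N$ labelled by $a$ is an element $R_m:T(\bar m)$. Note that $R_{m\sqcup m'}=R_m\sqcup R_{m'}$.

**Example 3.2.** Transport of $R_m$ around the loop $t\mapsto m\otimes t$ composes each identification in Definition 3.1 with an edge. This is the same as replacing each $e_i$ by its shift, which leaves out the first point of each ray. So the result is $m\sqcup R_m$.

**Lemma 3.3.** The type $T(x\sqcup\bar o)$ is the sequential colimit of copies of $T(x)$ along $y\mapsto y\sqcup o$, with $\mathrm{in}_0(y)=y\sqcup R_o$. Under this equivalence, adjoining a finite multiset $m$ is the map that adjoins $m$ on each stage, glued by the interchanges $(y\sqcup o)\sqcup m=(y\sqcup m)\sqcup o$.

In particular, $T(\bar o)\simeq N(A,o)$, and
$$\mathrm{in}_n(m)\sqcup n\cdot o=m\sqcup R_o. \tag{1}$$

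**Proposition 3.4** (Stability). If $x$ is full and $y':T(x')$, then $(-)\sqcup y':T(x)\to T(x\sqcup x')$ is a $+$-equivalence.

### 3.2 The free $M$-group

Fix a type $A$ with a full multiset $o_0$. For any $o:M(A)$, put $K_o:\equiv T(\bar o)^+$, and let $K(A):\equiv K_{o_0}$. Unions extend to these types because $(-)^+$ preserves finite products.

By Proposition 3.4, there is a map $\theta:K_o\to K(A)$ determined by the equation
$$\theta(y)\sqcup R_o=y\sqcup R_{o_0}\quad\text{in }K_{o_0\sqcup o}.$$
Define
$$\bigoplus_{i:S}k_i:\equiv\theta\Big(\bigsqcup_{i:S}k_i\Big),$$
and let $\iota$ be the composite $M(A)\to K_\emptyset\xrightarrow{\theta}K(A)$. We write $\iota(a)$ for its value on a singleton.

**Proposition 3.5.**

1. We have $\theta(y\sqcup R_u)=\theta(y)$ and $\theta(\bigsqcup_i y_i)=\bigoplus_i\theta(y_i)$.
2. The type $K(A)$ is an $M$-group, and $\iota$ is a homomorphism.
3. For every full $o$, the map $\theta$ gives an equivalence $N(A,o)^+\simeq K(A)$ that sends $\mathrm{in}_n(m)$ to $\iota m-n\,\iota o$.

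**Theorem 3.6** (Universal property). Every map $g$ from $A$ to an $M$-group $Y$ extends along $\iota$ to a homomorphism $K(A)\to Y$. Homomorphisms that agree on $A$ are homotopic.

Hence any map $h:A\to B$ between types with full multisets induces a homomorphism $K(h)$, functorially up to homotopy.

**Definition 3.7** (Reduced construction). A pointed type $X$ is *admissible* in either of the following cases.

1. $X=A_+$, where $A$ has a full multiset. Put $F(X):\equiv K(A)$.
2. $X$ is connected. Let $F(X)$ be the kernel of $K(X)\to K(\mathbf 1)$, which is split by the base point.

In both cases Theorem 3.6 and Lemma 2.4 give a pointed map $X\to F(X)$ along which pointed maps into $M$-groups extend to homomorphisms, uniquely up to homotopy. The suspension of any pointed type is admissible.

## 4 Delooping

### 4.1 Monodromy

By stability, the types $T(x)^+$ for full $x$ assemble into a family over the colimit $N(A\times S^1,\bar o)$. Its monodromy is abelian, so it descends to $K(A\times S^1)$. A loop in the base then acts on the fibre $K(A)$, and Example 3.2 says that rotating a multiset once adds that multiset. The next proposition records the outcome. For any type $B$, write $j_t:B\to B\times S^1$ for $b\mapsto(b,t)$.

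**Proposition 4.1.** For types $A$ with a full multiset, there are maps
$$\beta_A:(S^1\to K(A\times S^1))\to K(A)$$
with the following properties.

1. The map $\beta_A$ vanishes on constant loops and is unchanged by adding a constant to a loop.
2. For $h:A\to B$, $\ell:S^1\to K(A\times S^1)$ and $k:K(B)$,
$$\beta_B\big(t\mapsto K(h\times1)\,\ell(t)+K(j_t)\,k\big)=K(h)\,\beta_A(\ell)+k.$$

### 4.2 Rotation

In particular, $\beta_A$ is a left inverse of $k\mapsto(t\mapsto K(j_t)k)$. Applying $\beta_{A\times S^1}$ and exchanging two circles gives the other inverse law, on reduced loops.

**Proposition 4.2.** Let $\ell:S^1\to K(A\times S^1)$ satisfy $\ell(*)=0$ and $K(\mathrm{pr}_A)\circ\ell=0$. Then, for $r:S^1$,
$$\ell(r)=K(j_r)\,\beta_A(\ell)-K(j_*)\,\beta_A(\ell).$$

For admissible $X$, let $\alpha_X:F(X)\to\Omega F(\Sigma X)$ be the homomorphism extending $X\to\Omega\Sigma X\to\Omega F(\Sigma X)$.

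**Theorem 4.3** (Delooping). The map $\alpha_X$ is an equivalence.

Thus the types $F(\Sigma^kX)$ form a spectrum $\mathbf F(X)$.

## 5 The Barratt–Priddy–Quillen theorem

### 5.1 Sums in spectra

A *spectrum* $E$ is a sequence of pointed types with pointed equivalences $E_k\simeq\Omega E_{k+1}$. We write $\mathrm{Hom}(E,G)$ for the type of spectrum maps.

The suspension spectrum $\Sigma^\infty X$ is the spectrification of the prespectrum $(\Sigma^kX)_k$; see [12, §5.3]. Its zeroth type is $QX=\mathrm{colim}_k\,\Omega^k\Sigma^kX$. We use only its universal property: restriction along $\eta:X\to QX$ is an equivalence
$$\mathrm{Hom}(\Sigma^\infty X,G)\simeq(X\to_*G_0).$$

**Lemma 5.1.** For every finite set $S$, restriction to the factors is an equivalence $\mathrm{Hom}(E^S,G)\simeq\mathrm{Hom}(E,G)^S$.

So there is a contractible type of maps $E^S\to E$ that restrict to the identity on each factor. We call this map the *canonical sum*.

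**Proposition 5.2.**

1. The canonical sums make each $E_k$ an $M$-group. The structure maps, and the components of spectrum maps, are homomorphisms.
2. Suppose that the types $E_k$, pointed at zero, carry $M$-group structures for which the structure maps are homomorphisms. Then their sums are homotopic to the canonical ones.

### 5.2 The main theorem

**Theorem 5.3.** For every admissible $X$, there is an equivalence of spectra $\mathbf F(X)\simeq\Sigma^\infty X$. Its zeroth component is the homomorphism $F(X)\to QX$ extending $\eta$.

Take $X=A_+$. By Proposition 3.5, the resulting map $N(A,o)\to Q(A_+)$ is given on stages by
$$\mathrm{in}_n(S,a)\longmapsto\bigoplus_{i:S}\eta(a_i)-n\bigoplus_{b\in o}\eta(b).$$
It is acyclic by Lemma 2.2. This proves the Main Theorem. Restricting to the zero component for $A=\mathbf 1$ gives the classical statement.

**Corollary 5.4.** The map $B\mathfrak S_\infty\to Q_0S^0$ is acyclic, and $B\mathfrak S_\infty^+\simeq Q_0S^0$. Hence $\pi_j(B\mathfrak S_\infty^+)\cong\pi_j^s$ for all $j\geq1$.

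The theorem also gives two universal properties.

**Corollary 5.5.** Let $A$ have a full multiset.

1. The group completion of $M(A)$ is the zeroth type of a spectrum $\mathbf F(A_+)$, and $M(A)\to K(A)$ takes disjoint unions to canonical sums. For every spectrum $G$, restriction to singletons is an equivalence $\mathrm{Hom}(\mathbf F(A_+),G)\simeq(A\to G_0)$.
2. The type $Q(A_+)$ is the free $M$-group on $A$, in the sense of Theorem 3.6.

For a type $A$ with no assumption on its components, Theorem 5.3 applies to $\Sigma A_+$ and gives $Q(A_+)\simeq\Omega F(\Sigma A_+)$.

### 5.3 The Kahn–Priddy splitting

Constructions on finite sets now give operations on stable homotopy groups. Regard $B\mathfrak S_2$ as the type of two-element sets. The *transfer* $\Sigma^\infty(B\mathfrak S_2)_+\to\Sigma^\infty S^0$ is the spectrum map that sends $V$ to $\bigoplus_V\eta(\star)$, where $\star$ is the non-base point of $S^0$.

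**Corollary 5.6.** For every $j\geq1$, the transfer $\pi_j^s((B\mathfrak S_2)_+)\to\pi_j^s$ is split surjective.

## 6 Discussion

We have identified the group completion of finite multisets with the free infinite loop type. Infinitely many coherences appear only in the final spectrum. The constructions leading to it each need only finitely many.

### 6.1 Finite multisets

The set-level universal property is due to Choudhury and Fiore [9]. As they report, constructions of free symmetric monoidal 1-groupoids were studied by Piceghello, and the comparison with $\mathcal U_{\mathrm{Fin}}$ by Choudhury, Karwowski and Sabry. Corollary 5.5 has no truncation hypothesis, but it concerns grouplike targets. Full multisets are used to express group completion as a sequential colimit. They do not require decidable equality of components.

### 6.2 Classical proofs

In classical homotopy theory, the theorem was proved by Barratt and Priddy [2] through homology calculations and by Segal [19] through $\Gamma$-spaces. There are also proofs by scanning; see [10]. These use homological Whitehead theorems, simplicial spaces or configuration spaces. To our knowledge, ours is the first proof in HoTT.

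Several ingredients are adapted from classical work.

- The description of plus constructions as nullifications follows Berrick and Casacuberta [4]. The type $W$ is Hatcher's complex, brought into HoTT in [7].
- Proposition 3.4 is a form of the group-completion theorem [15]. Its proof uses the cyclic permutation argument associated with Voevodsky and Robalo, which Nikolaus applied to group completion [16].
- Our $M$-algebras are analogues of $H_\infty$-spaces, and Lemma 2.6 is a version of Dold's transfer argument [11].
- The retraction $\beta$ is modelled on the deloopings of Bass [3] and Wagoner [23]. For $A=\mathbf 1$, the automorphism groups in $T(x)$ at fixed ends are finitary symmetric groups, and letting the ends rotate gives Houghton's groups [13].
- Proposition 4.2 adapts Atiyah's rotation trick for Bott periodicity [1].
- Corollary 5.6 is the splitting behind the Kahn–Priddy theorem at the prime 2 [14]. We follow Segal's argument [20].

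### 6.3 Formalisation

The proofs have not been machine-checked. They use no axiom beyond univalence, so they apply in models where Whitehead's principle fails, such as general $\infty$-toposes [18].

## A Supplementary material for Section 2

**Proof of Lemma 2.2.**

(1) Since $W$ is acyclic, it suffices to show that every $f:W\to Y$ is merely constant. The exponent matrix of the two relators is
$$\begin{pmatrix}5&-3\\-2&1\end{pmatrix},$$
which is invertible over $\mathbb Z$. So $f$ kills $a$ and $b$ in the abelian group $\pi_1Y$, and it merely factors through the quotient $W\to S^2\vee S^2$ by the 1-skeleton. The next map in this cofibre sequence is the self-map of $S^2\vee S^2$ with the same matrix, up to sign. The inverse matrix gives it an inverse, so $W\to S^2\vee S^2$ is constant.

(2) Identity types are null because $W$ is acyclic. If $F^+$ is contractible, then $(x=y)\to(F\to x=y)$ is therefore always an equivalence, so $F$ is acyclic.

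(3) The permutations $a=(1\,2\,3\,4\,5)$ and $b=(2\,5\,4)$ satisfy $a^5=b^3=(ab)^2=1$. After conjugation, they give a map $W\to B\mathfrak S_5$ sending $b$ to any given 3-cycle. Its composite into a null type is constant.

(4) Factor $f$ as a 0-connected map $X\to Z$ followed by a 0-truncated map. The fundamental groups of $Z$ are the images in question. So $Z$ is null by (1), and $X\to Z$ extends. ∎

**Proof of Lemma 2.4.** The map lies over the equivalence $z\mapsto z_0+z$. On fibres it is the map $\mathrm{fib}_q(z_0)\to\mathrm{fib}_q(z_0+z)$ induced by translations of $Y$ and $Z$. Hence it is an equivalence.

For $z_0=0$, let $p$ be the first component of its inverse. Then $pi=1$ and $ip=1-sq$, and the latter is a homomorphism. Define sums in $C$ by $p\bigoplus i(c_j)$. Since $ip$ commutes with sums, so do $i$ and $p$. The laws and inverses for $C$ follow from those for $Y$, because $i$ has a retraction. The last correspondence is given by $g\mapsto gp$ and $f\mapsto fi$. ∎

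**Proof of Lemma 2.6.** We first construct, for any $M$-group $Z$, a section of
$$(M(A)\to Z)\to(M(A)\to Z),\qquad G\mapsto G(-\sqcup o).$$
It suffices to treat each cardinality $n$ separately. Let $\gamma$ be a $Z$-valued function on multisets of size $n$. Define $\phi$ by downward recursion on size:
$$\phi(m):\equiv\begin{cases}0&|m|>n,\\ \gamma(m)&|m|=n,\\ -\bigoplus_{\emptyset\neq o'\subseteq o}\phi(m\sqcup o')&|m|<n.\end{cases}$$
Inclusions here range over decidable subsets of the indexing set. Put $G(m):\equiv\bigoplus_{m'\subseteq m}\phi(m')$. If $|m|=n$, then
$$G(m\sqcup o)=\bigoplus_{m'\subseteq m}\ \bigoplus_{o'\subseteq o}\phi(m'\sqcup o')=\gamma(m),$$
because the inner sum is zero for proper $m'$ and is $\gamma(m)$ for $m'=m$. This gives the section.

Now let $P_n$ be the type of homotopies $f\circ\mathrm{in}_n=g\circ\mathrm{in}_n$. Since $Y$ is null, the type $f=g$ is the limit of the tower of restrictions $P_{n+1}\to P_n$. Use the given point of $P_{n+1}$ and its restriction as origins, and translate loops to zero. This identifies the restriction with the map above for $Z=\Omega Y$. So every map in the tower has a specified section. Starting from the given point of $P_0$, recursion gives a point of the limit. ∎

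## B Supplementary material for Section 3

**Proof of Lemma 3.3.** By the flattening lemma, the fibre of $\mathsf{End}(X)\to S^1$ at $*$ is the sequential colimit of $\mathbb N\to X$ along the shift. Hence, for $f:X\to A$, the fibre of $\mathsf{End}(f)$ over $c(a,*)$ is
$$\mathrm{colim}_n\ (u:\mathbb N\to X)\times\big((l:\mathbb N)\to f(u_l)=a\big),$$
again along the shift.

Write $o=(U,a)$. Finite products commute with sequential colimits. So, given $(X,f)$ and ends over $x$, the data of ends over $\bar o$ form the colimit along the shift of the type of maps $u:U\times\mathbb N\to X$ with identifications $f(u(i,l))=a_i$.

Call $u$ *good* if it is a decidable embedding, the ends over $x$ lie in the complement $X'$ of its image, and they make $X'$ an element of $T(x)$. This is a proposition, since $\mathsf{End}(X')\to\mathsf{End}(X)$ is an embedding. Good maps are closed under the shift. The requirement in Definition 3.1 holds exactly when some shift of $u$ is good.

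We may therefore restrict the colimit to good maps, and then commute it with the dependent sum over $(X,f)$ and the ends over $x$. Splitting off the image of $u$ identifies each stage with $T(x)$. The shift moves the first points of the rays into the complement, so it adjoins $o$. The description of $\mathrm{in}_0$ follows.

Adjoining $m$ to $X$ leaves the maps $u$ unchanged and commutes with the shift. On complements, this commutation is the stated interchange. Equation (1) follows by applying the gluing paths $n$ times. ∎

**Proof of Proposition 3.4.** The claim is a proposition, so we may make finitely many choices.

*Step 1: $y'$ is a single point labelled $a$.* Since $x$ is full and $S^1$ is connected, we may assume $x=x''\sqcup\{(a,*)\}$. By Lemma 3.3, $T(x)$ is the colimit $D$ of copies of $C:\equiv T(x'')$ along $\sigma(y):\equiv y\sqcup\{a\}$.

Consider two self-maps of $D$, both given by $\sigma^2$ on each stage. The first is glued by the identity $\sigma^2\sigma\equiv\sigma\sigma^2$. It is an equivalence, with inverse $\mathrm{in}_n\,y\mapsto\mathrm{in}_{n+2}\,y$. The second adjoins two points labelled $a$. By Lemma 3.3, its gluing differs from that of the first by a cyclic permutation of the three added points in $\sigma^3y$.

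For a finite set $V$, write $V\cdot a$ for $V$ labelled constantly by $a$. The discrepancy at stage $n$, viewed in $D^+$, is the image of a 3-cycle under
$$B\mathfrak S_3\to(C\to D^+),\qquad V\mapsto\big(y\mapsto\mathrm{in}_{n+1}(y\sqcup V\cdot a)\big).$$
We have $\mathrm{in}_{n+1}(y\sqcup V\cdot a)=\mathrm{in}_{n+3}(y\sqcup(V+\mathbf 2)\cdot a)$, so this map factors through $B\mathfrak S_5$. Its target is null. Lemma 2.2(3) therefore trivialises the discrepancy, uniformly in $n$.

So the two maps agree on $D^+$. Thus adjoining $a$ twice is a $+$-equivalence, and hence so is adjoining it once.

*Step 2: the general case.* By Step 1, adjoining any finite multiset is a $+$-equivalence whenever the ends are full. By Lemma 3.3, adjoining $R_o$ is the first inclusion into a sequential colimit of such maps. It is therefore a $+$-equivalence, as one sees by mapping into null types.

Finally, we may assume $x'=\bar o$ and $y'=\mathrm{in}_n(m)$. Then $y'\sqcup n\cdot o=m\sqcup R_o$ by (1), and the claim follows by two-out-of-three. ∎

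**Proof of Proposition 3.5.** Adjoining $R_u$ to the defining equation of $\theta(y)$ shows that $\theta(y)$ solves the defining equation of $\theta(y\sqcup R_u)$. Hence $\theta(y\sqcup R_u)=\theta(y)$.

Take the union of the defining equations for $y_i:K_{o_i}$, where $i:I$. This gives
$$\Big(\bigsqcup_i\theta y_i\Big)\sqcup R_{\bigsqcup_i o_i}=\Big(\bigsqcup_i y_i\Big)\sqcup R_{\bigsqcup_i o_0}.$$
Applying $\theta$ gives $\bigoplus_i\theta y_i=\theta(\bigsqcup_i y_i)$. This proves (1). It also gives associativity of sums and shows that $\iota$ is a homomorphism.

If $o$ is full, then adjoining $R_{o_0}$ is an equivalence on $K_o$, so $\theta:K_o\to K(A)$ is an equivalence. For $o=o_0$, part (1) with $I=\mathbf 1$ says that $\theta\theta=\theta$. Hence $\theta=1$ on $K(A)$, which is the unit law.

To see that translation by $k$ is an equivalence, we may assume that $k$ comes from $T(\bar o_0)$. The translation is then $(-)\sqcup k$ followed by $\theta$, and both are equivalences. This proves (2). For (3), use Lemma 3.3 and apply $\theta$ to equation (1). ∎

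**Proof of Theorem 3.6.** For $m=(S,a)$, write $g[m]:\equiv\bigoplus_i g(a_i)$. Define $\hat g$ on $N(A,o_0)$ by
$$\hat g(\mathrm{in}_n\,m):\equiv g[m]-n\,g[o_0],$$
glued using the group laws. It extends to $K(A)$ because $Y$ is null.

For fixed $m'$, the equation $\hat g(k+\iota m')=\hat g(k)+g[m']$ holds when $k$ is on a stage, hence for all $k$ by Lemma 2.6. It follows that
$$\hat g(\iota m-\iota m')=g[m]-g[m'].$$

For a finite set $S$, we have $M(A)^S\simeq M(S\times A)$, and therefore $K(A)^S\simeq N(S\times A,\,S\times o_0)^+$. On stage $n$, both $\hat g(\bigoplus_i k_i)$ and $\bigoplus_i\hat g(k_i)$ equal
$$g\Big[\bigsqcup_i m_i\Big]-n\,g\Big[\bigsqcup_i o_0\Big].$$
Lemma 2.6 identifies the two maps. It does so as a function of $S$, so $\hat g$ is a homomorphism.

Homomorphisms that agree on $A$ agree on all elements $\iota m-n\,\iota o_0$. They are homotopic by Lemma 2.6. ∎

## C Supplementary material for Section 4

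**Proof of Proposition 4.1.** We define a map $\beta_o$ for each full $o:M(A)$, and then show that it does not depend on $o$. Write $N_o:\equiv N(A\times S^1,\bar o)$, and identify $N_o^+$ with $K(A\times S^1)$ by Proposition 3.5(3).

*Step 1: the family.* Define a family of null types over $N_o$ by
$$\mathcal T_o(\mathrm{in}_n\,x):\equiv T(x\sqcup\bar o)^+.$$
The gluing equivalences adjoin $R_o$ over the newly added ends.

We claim that its monodromy is abelian. Two loops in $N_o$ merely come from a common stage. So it suffices to consider loops $\gamma,\delta$ in $M(A\times S^1)$ at a full multiset, which we may take to be some $\bar w$.

Let $i_1,i_2:K_w\to K_{w\sqcup w}$ be the equivalences $y\mapsto y\sqcup R_w$ and $y\mapsto R_w\sqcup y$. We have $\theta i_1=\theta=\theta i_2$, and $\theta$ is an equivalence, so $i_1=i_2$. Now $i_1$ conjugates transport along $\gamma$ to transport along $\gamma\sqcup\mathrm{refl}$. Likewise $i_2$ conjugates transport along $\delta$ to transport along $\mathrm{refl}\sqcup\delta$. These two loops commute, which proves the claim.

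By Lemma 2.2(4), $\mathcal T_o$ extends to a family of null types over $N_o^+$. At $b_0:\equiv\mathrm{in}_0(\emptyset)$ its fibre is $K_o$. By Lemma 2.4, every free loop in $N_o^+$ is uniquely of the form $\ell+k$, with $\ell$ based at $b_0$ and $k$ constant. Writing $\ell_*$ for transport, put
$$\beta_o(\ell+k):\equiv\theta(\ell_*R_o).$$
Property (1) holds for $\beta_o$, since $\theta(R_o)=0$.

*Step 2: maps of families.* Let $h:A\to B$ and $u:M(B)$ be such that $o':\equiv ho\sqcup u$ is full. For $z:M(B\times S^1)$, define $\Phi_z:N_o\to N_{o'}$ by
$$\Phi_z(\mathrm{in}_n\,x):\equiv\mathrm{in}_n\big((h\times1)x\sqcup n\cdot\bar u\sqcup z\big),$$
glued by rearrangement. It is covered by maps
$$\mathcal T_o(b)\times T(z)\to\mathcal T_{o'}(\Phi_zb),\qquad (y,y')\mapsto hy\sqcup(n+1)\cdot R_u\sqcup y'\quad\text{on stage }n. \tag{2}$$
These respect the gluing over the same rearrangement. Indeed, going around either way adjoins $hR_o\sqcup R_u=R_{o'}$.

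The map $\Phi_z$ extends to plus constructions, and so does (2), because its target is null. Moreover,
$$\Phi_z(b)=K(h\times1)\,b+\iota z,\qquad \theta(hy)=K(h)\,\theta(y)\quad(y:K_o). \tag{3}$$
By Lemma 2.6, both equations can be checked on stages. For the first, both sides are $\iota((h\times1)x)-n\,\iota(\overline{ho})+\iota z$. For the second, equation (1) shows that both sides are $\iota(hm)-n\,\iota(ho)$.

*Step 3: the transport calculation.* For $m:M(B)$, we show that
$$\beta_{o'}\big(t\mapsto K(h\times1)\,\ell(t)+\iota(m\otimes t)\big)=K(h)\,\beta_o(\ell)+\iota m. \tag{4}$$
By property (1), we may assume that $\ell$ is based at $b_0$. By (3), the loop on the left is
$$\lambda(t):\equiv\Phi_{m\otimes t}(\ell(t)),$$
which is based at $\mathrm{in}_0(\bar m)$.

Let $\Psi:N_{o'}^+\to N_{o'}^+$ be the map of Step 2 for the identity of $B$, with $u=\emptyset$ and $z=\bar m$. By (3), it is translation by $\iota\bar m$, so it is an equivalence. It sends $b_0$ to $\mathrm{in}_0(\bar m)$. Hence $\lambda=\Psi\circ\ell'$ for a loop $\ell'$ based at $b_0$, and $\beta_{o'}(\lambda)=\theta(\ell'_*R_{o'})$.

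Transport $R_{o'}\sqcup R_m$ around $\lambda$ in two ways. Using (2) for $\Psi$ gives
$$\ell'_*R_{o'}\sqcup R_m.$$
Using (2) for $\Phi$, together with Example 3.2, gives
$$h(\ell_*R_o)\sqcup R_u\sqcup m\sqcup R_m.$$
Apply $\theta$ to both, and use Proposition 3.5(1) and (3) above. This gives (4).

*Step 4: conclusion.* Taking $h=1$ and $m=\emptyset$ in (4) gives $\beta_o=\beta_{o\sqcup u}$. So any two full multisets give homotopic maps, by comparison with their union. Put $\beta_A:\equiv\beta_{o_0}$.

For arbitrary $h:A\to B$, take $u$ to be the chosen full multiset of $B$. Then (4) is property (2) for $k=\iota m$. With $h=1$ it says that adding the loop $t\mapsto K(j_t)\,\iota m$ adds $\iota m$ to the value of $\beta_B$. By cancellation, property (2) therefore holds for $k=\iota m-\iota m'$. Lemma 2.6 then gives it for every $k$. ∎

**Proof of Proposition 4.2.** For an $M$-group $Y$ and $g:S^1\times S^1\to Y$, put
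$$Dg(r,t):\equiv g(r,t)-g(*,t)-g(r,*)+g(*,*).$$
We first observe that
$$Dg(t,r)=-Dg(r,t). \tag{5}$$
The map $Dg$ vanishes on both axes, so it factors through $S^1\wedge S^1\simeq S^2$. The exchange of factors has degree $-1$ there [5]. It therefore acts on $\Omega^2Y$ by path inversion, which is negation by the Eckmann–Hilton argument. This construction is uniform in $g$.

Put $B:\equiv A\times S^1$, and define $u_r,w_t:B\to B\times S^1$ by
$$u_r(a,z):\equiv(a,r,z),\qquad w_t(a,z):\equiv(a,z,t).$$
Thus $u_r=j_r\times1$, and $w_t$ is $j_t$ for the type $B$. Let $\pi:\equiv1-K(j_*\circ\mathrm{pr}_A)$, so that $\pi\ell=\ell$.

Consider the homomorphisms $(K(u_r)-K(u_*))\pi$ and $(K(w_r)-K(w_*))\pi$. They send the generator $(a,z)$ to $Dg_a(r,z)$ and $Dg_a(z,r)$ respectively, where $g_a(r,z):\equiv\iota(a,r,z)$. By (5) and Theorem 3.6, they are negatives of each other. So, if
$$U(r,t):\equiv(K(u_r)-K(u_*))\,\ell(t),\qquad V(r,t):\equiv(K(w_t)-K(w_*))\,\ell(r),$$
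then $U(r,t)=-V(t,r)$.

The map $V$ vanishes on both axes, so $V=DV$. Applying (5) again gives $-V(t,r)=V(r,t)$. Hence $U=V$, that is,
$$K(u_r)\,\ell(t)=K(u_*)\,\ell(t)+K(w_t)\,\ell(r)-K(w_*)\,\ell(r).$$
Regard both sides as loops in $t$ and apply $\beta_B$. The last term is constant in $t$, so Proposition 4.1 gives
$$K(j_r)\,\beta_A(\ell)=K(j_*)\,\beta_A(\ell)+\ell(r).\qquad∎$$

**Proof of Theorem 4.3.** Call a homomorphism $\alpha:E\to\Omega E'$ *universal* if every homomorphism $E\to\Omega Y$ is $\Omega g\circ\alpha$ for a homomorphism $g:E'\to Y$, unique up to homotopy. Each $\alpha_X$ is universal, by the universal property of $F$ and the adjunction $\Sigma\dashv\Omega$. Two universal maps out of $E$ differ by an equivalence.

*The case $X=A_+$.* Let $C$ be the kernel of $K(\mathrm{pr}_A):K(A\times S^1)\to K(A)$, split by $K(j_*)$. Applying Lemma 2.4 twice exhibits $\Omega C$ as a retract of $S^1\to K(A\times S^1)$. Let $i$ be its inclusion. The loops $i(y)$ satisfy the hypotheses of Proposition 4.2.

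Define the homomorphism $\alpha:K(A)\to\Omega C$ by composing $k\mapsto(t\mapsto K(j_t)k)$ with the retraction. Then
$$i(\alpha k)(t)=K(j_t)k-K(j_*)k.$$
Proposition 4.1 gives $\beta_A\,i\,\alpha=1$. Proposition 4.2 gives $i\,\alpha\,\beta_A\,i=i$, and hence $\alpha\,\beta_A\,i=1$. So $\alpha$ is an equivalence.

Up to homotopy, the following data correspond, by Lemma 2.4 and Theorem 3.6:

- homomorphisms $C\to Y$;
- maps $A\times S^1\to Y$ that vanish on $A\times\{*\}$;
- maps $A\to\Omega Y$;
- homomorphisms $K(A)\to\Omega Y$.

The correspondence sends $g$ to $\Omega g\circ\alpha$. So $\alpha$ is universal, and $\alpha_{A_+}$ is an equivalence.

*The case of connected $X$.* The $M$-group $F(X)$ is a retract of $F(X_+)=K(X)$, by homomorphisms $i$ and $p$. Universality gives homomorphisms $i'$ and $p'$ with
$$\Omega i'\circ\alpha_X=\alpha_{X_+}\circ i,\qquad \Omega p'\circ\alpha_{X_+}=\alpha_X\circ p,\qquad p'i'=1.$$
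Then $p\circ\alpha_{X_+}^{-1}\circ\Omega i'$ is a two-sided inverse of $\alpha_X$. ∎

## D Supplementary material for Section 5

**Proof of Lemma 5.1.** The claim is a proposition, so take $S=\{1,\dots,n\}$. The type $\mathrm{Hom}(E,G)$ is the limit of the tower of types $E_k\to_*G_k$, with transition maps given by looping. The restriction map is the limit of maps
$$\rho_k:(E_k^n\to_*G_k)\to(E_k\to_*G_k)^n.$$
So its fibre over $(f_1,\dots,f_n)$ is the limit of the tower of fibres $\Phi_k$ of the $\rho_k$.

Since $G_k$ is a loop type, $\rho_k$ is an additive map of grouplike H-types. It has a section, given by ordered concatenation. By Lemma 2.4, the inclusion of $\Phi_k$ into $E_k^n\to_*G_k$ has a retraction.

If $h:E_{k+1}^n\to_*G_{k+1}$ restricts to the $f_i$, then
$$\Omega h(p_1,\dots,p_n)=\Omega f_1(p_1)\cdots\Omega f_n(p_n).$$
So the composite $\Phi_{k+1}\to\Phi_k\to(E_k^n\to_*G_k)$ is homotopic to a constant map. Composing with the retraction shows that $\Phi_{k+1}\to\Phi_k$ is too. A tower of constant maps has contractible limit. ∎

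**Proof of Proposition 5.2.**

(1) The unit law, associativity and compatibility with spectrum maps each compare two spectrum maps out of a finite power. In each case the restrictions to the factors agree, so Lemma 5.1 applies.

The canonical sum is a spectrum map, so the sum on $E_k$ is the loop of the sum on $E_{k+1}$. By Example 2.5, the structure maps therefore preserve sums. By Eckmann–Hilton, the binary sum is concatenation of loops, so translations are equivalences.

(2) For each $S$, the given sums commute with the structure maps by Example 2.5. They therefore form a spectrum map $\sigma:E^S\to E$. Let $\varepsilon_i:E\to E$ be its restriction to the factor $i$. By Lemma 5.1, $\sigma$ is the composite of $\prod_i\varepsilon_i$ with the canonical sum. By the algebra laws, each $\varepsilon_i$ is levelwise homotopic to the identity. So on each level $\sigma$ is homotopic to the canonical sum, as a function of $S$. ∎

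**Proof of Theorem 5.3.** Write $G:\equiv\Sigma^\infty X$. Define $\eta_k:\Sigma^kX\to_*G_k$ from $\eta$ by repeated use of $\Sigma\dashv\Omega$. By Proposition 5.2(1), each $G_k$ is an $M$-group, so $\eta_k$ extends to a homomorphism
$$v_k:F(\Sigma^kX)\to G_k.$$
The two composites $F(\Sigma^kX)\to\Omega G_{k+1}$ are homomorphisms that agree on $\Sigma^kX$. They are therefore homotopic, and the $v_k$ form a spectrum map $v:\mathbf F(X)\to G$.

Conversely, the map $X\to F(X)$ determines a spectrum map $u:G\to\mathbf F(X)$. The composite $vu$ restricts to $\eta$ on $X$, so $vu=1$.

By Proposition 5.2(2), the sums on $F(\Sigma^kX)$ are the canonical sums of $\mathbf F(X)$. So $u_k$ is a homomorphism. By induction on $k$ and adjunction, $u_k\eta_k$ is the generating map $\Sigma^kX\to F(\Sigma^kX)$. Hence $u_kv_k$ is a homomorphism that fixes the generators, and $u_kv_k=1$. Thus every $v_k$ is an equivalence. ∎

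**Proof of Corollary 5.6.** Put $K:\equiv K(\mathbf 1)$ and $B:\equiv B\mathfrak S_2$, and write $[m]$ for $\iota m:K$. By Theorem 5.3, the transfer is the homomorphism $\tau:K(B)\to K$ that extends $V\mapsto[V]$. Let $\delta:K\to K(B)$ be induced by the base point, so that $\tau\delta=2$.

For a finite set $m$, let $P(m):M(B)$ be the multiset of its two-element subsets, each labelled by itself. Then
$$\iota P(m\sqcup\mathbf 1)=\iota P(m)+\delta[m],\qquad \tau\,\iota P(m)=[m\times m]-[m].$$
By the first equation, the formulas
$$\varphi(\mathrm{in}_n\,m):\equiv\iota P(m)-n\,\delta[m]+\tbinom{n+1}{2}\,\delta[\mathbf 1]$$
glue to a pointed map $\varphi:K\to K(B)$.

For $y:K$, let $x\mapsto x\cdot y$ be the homomorphism sending $[\mathbf 1]$ to $y$. For $x=[m]-n[\mathbf 1]$, both $\tau\varphi(x)$ and $x\cdot x-x$ equal
$$[m\times m]-(2n+1)[m]+n(n+1)[\mathbf 1].$$
By Lemma 2.6, $\tau\varphi(x)=x\cdot x-x$ for all $x$.

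We have $x\cdot0=0$ and $0\cdot y=0$. For $j\geq1$, the group $\pi_j(K\times K)$ is generated by its two factors, so $x\mapsto x\cdot x$ induces zero on $\pi_j(K,0)$. Hence $\tau_*\varphi_*=-1$, and $-\varphi_*$ is the required section. ∎
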